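\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,cite}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\SINR}{\mathsf{SINR}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A few extra antennas close the gap between the use-and-then-forget bound and the optimal ergodic rate in distributed cell-free massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long-term power control and distributed beamforming in cell-free massive MIMO can be jointly optimized under the use-and-then-forget (UatF) bound. No comparable method is known for the ergodic rate that this bound replaces. In this study we determine how much the replacement costs. We consider the uplink with local channel knowledge, uncorrelated Rayleigh fading, and arbitrary path loss, estimation noise, and pilot contamination. We prove that no distributed beamformer with $N$ antennas per access point has an ergodic rate above the optimal UatF rate with $N+\lfloor\log_2Q\rfloor+2$ antennas, where $Q$ is the number of access points serving the user. The inequality holds for every power vector and every number of users. Hence, the existing UatF algorithms perform at least as well as the unknown ergodic-rate optimum of a network with slightly smaller arrays. We also give bounds that do not depend on $Q$: two extra antennas leave a gap of at most $7.1$ bit/s/Hz, and $s+2$ extra antennas leave a gap of $O(1/\sqrt{s})$. Two is the least number for which the gap is bounded. With one extra antenna it can grow without limit, and with none the UatF design can lose the entire pre-log.
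\end{abstract}

\section{Introduction}
In distributed cell-free massive multiple-input multiple-output (MIMO) networks, several access points (APs) filter their received signals using only local channel state information (CSI), and a decoder adds up the results \cite{ngo2017,demir2021}. The architecture scales well because instantaneous CSI never leaves the AP. Its design variables are a vector of transmit powers, which follows the channel statistics, and the functions that map local CSI to beamforming weights. A basic question is which rates can be reached with the best choice of these variables.

\subsection{Long-term design under the UatF bound}
The question has been answered for the use-and-then-forget (UatF) lower bound on the rate \cite{marzetta2016}. Miretti, Cavalcante, and Sta\'nczak \cite{miretti2023} showed that, under this bound, the sum power minimization and max-min fair problems can be solved to global optimality. Their algorithms combine fixed-point power control \cite{yates1995,nuzman2007} with the team minimum mean-square error (MMSE) method of \cite{miretti2022}.

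The UatF bound, however, is a surrogate. The quantity of interest is the ergodic rate $\E[\log_2(1+\SINR^{\mathsf{inst}})]$, where $\SINR^{\mathsf{inst}}$ is the instantaneous signal-to-interference-plus-noise ratio (SINR). The study in \cite{miretti2023} regards the corresponding design problem as intractable and supports the surrogate by simulation.

\subsection{The ergodic rate problem}
With centralized CSI, the ergodic rate is maximized by maximizing the SINR separately for each channel realization. With local CSI, it leads to a nonconvex team decision problem over infinite-dimensional spaces.

Evaluating a UatF-optimal design under both metrics does not reveal how far that design is from the optimum, because a quite different beamformer might do much better. This does happen. As Section~\ref{sec:case} shows, APs that exchange no CSI can shape their residual interference so that it cancels in the sum. The resulting effective channel has zero mean, so the UatF bound assigns it zero rate. What is needed is a converse that covers \emph{all} local beamformers.

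\subsection{Main contribution and related approaches}
Our main contribution is such a converse. It takes the form of a comparison between array sizes: the best ergodic rate never exceeds the best UatF rate of the same network with a few more antennas per AP. The number of extra antennas does not depend on the array size, the number of users, the path losses, the pilot assignment, or the powers.

Earlier work addresses other parts of the problem. The looseness of the UatF bound for a given beamformer is studied in \cite{caire2018}. The optimality results in \cite{miretti2022,miretti2023} hold under UatF-type bounds only. Cavalcante \emph{et al.} \cite{cavalcante2025} extend fixed-point max-min power control to the ergodic rate. Their iterations must evaluate the utility of each user, which is the unsolved step when the utility includes an optimization over local beamformers. Closest to our question, Fu \emph{et al.} \cite{fu2026} derive the local SINR-maximizing combiner as an asymptotically optimal solution to the ergodic rate problem through a large-system analysis. To the best of our knowledge, no earlier converse for local beamforming matches an achievable scheme uniformly over finite networks.

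The key step is to construct, for an arbitrary beamformer, one dual vector per AP such that the squared norm of their sum bounds the instantaneous SINR. A binary prefix code on the APs makes these vectors exactly uncorrelated, at the cost of one spatial dimension per code bit. We also use the SINR distribution of Gao, Smith, and Clark \cite{gao1998} and a Kolmogorov--Rogozin type inequality \cite{esseen1968}. Comparing a simple scheme with extra resources against an optimal scheme is a familiar idea in other fields, notably auction theory \cite{bulow1996}.

\subsection{Summary of contributions and organization of the paper}
Section~\ref{sec:problem} states the problem. Section~\ref{sec:solution} proves the converse (Theorem~\ref{th:main}) and applies it to joint power control and beamforming design. Section~\ref{sec:case} presents an analytical case study with two further results:
\begin{itemize}
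\item With fewer than two extra antennas, the gap is unbounded (Theorem~\ref{th:necessity}). In particular, the UatF bound is not a uniformly good proxy at a fixed array size.
\item If each AP has more antennas than there are pilots, the max-min algorithm of \cite{miretti2023} has an explicit approximation guarantee for the ergodic rate problem with no extra antennas.
\end{itemize}
We do not compute the exact optimizer of the ergodic rate problem. We enclose its value between two computable quantities.

\textit{Notation:} Vectors and matrices are in boldface, and $\|\cdot\|$ is the Euclidean norm. We write $\E[\cdot]$, $\Var(\cdot)$, and $\Prob(\cdot)$ for expectation, variance, and probability. Inequalities between vectors are coordinate-wise, and adding a scalar to a vector adds it to every coordinate. All subspaces are complex. We set $0/0:=0$.

\section{Problem statement}\label{sec:problem}
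We consider the uplink of a network with $K$ single-antenna users and $L$ APs. AP $l$ has $N_l\geq1$ antennas, and $\vec N:=(N_1,\ldots,N_L)$. The channels $\vec h_{l,j}\sim\CN(\vec0,\beta_{l,j}\vec I)$ from user $j$ to AP $l$ are independent, and the noise has unit variance. There are $\tau$ orthogonal pilots, and user $j$ sends pilot $t_j$. MMSE channel estimation gives \cite{demir2021}
\begin{equation*}
\vec h_{l,j}=\hat{\vec h}_{l,j}+\tilde{\vec h}_{l,j},\qquad\hat{\vec h}_{l,j}=c_{l,j}\,\vec g_{l,t_j},
\end{equation*}
where the vectors $\vec g_{l,t}\sim\CN(\vec0,\vec I)$ are independent. The constants $c_{l,j}\in[0,\sqrt{\beta_{l,j}}]$ do not depend on $\vec N$ or on the data powers. The errors $\tilde{\vec h}_{l,j}$ have zero mean and covariance $(\beta_{l,j}-c_{l,j}^2)\vec I$, and they are independent across APs and of all $\vec g_{l,t}$. The choice $\tau=K$ with distinct pilots and $c_{l,j}\in\{0,\sqrt{\beta_{l,j}}\}$ recovers the CSI model simulated in \cite{miretti2023}.

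Let $\vec p\in\mathbb R_+^K$ be the deterministic vector of data powers, and let $\vec v_k$ stack the beamformers $\vec v_{l,k}$ used for user $k$. Stack $\vec h_j$ and $\hat{\vec h}_j$ in the same way, and put $\sigma_l^2:=1+\sum_jp_j(\beta_{l,j}-c_{l,j}^2)$. The ergodic rate with coherent decoding is \cite[Theorem~5.1]{demir2021}
\begin{align}
R_k(\vec v_k,\vec p)&:=\E\big[\log_2(1+\SINR_k^{\mathsf{inst}})\big],\label{eq:R}\\
\SINR_k^{\mathsf{inst}}&:=\frac{p_k|\hat{\vec h}_k^\herm\vec v_k|^2}{\sum_{j\neq k}p_j|\hat{\vec h}_j^\herm\vec v_k|^2+\sum_l\sigma_l^2\|\vec v_{l,k}\|^2}.\nonumber
\end{align}
With perfect CSI, this is the optimistic ergodic rate considered in \cite{miretti2023,cavalcante2025}. The UatF rate is $U_k(\vec v_k,\vec p):=\log_2(1+\SINR_k^{\mathsf{uatf}})$, where
\begin{equation*}
\SINR_k^{\mathsf{uatf}}:=\frac{p_k|\E[\vec h_k^\herm\vec v_k]|^2}{p_k\Var(\vec h_k^\herm\vec v_k)+\sum_{j\neq k}p_j\E[|\vec h_j^\herm\vec v_k|^2]+\E[\|\vec v_k\|^2]}.
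\end{equation*}

\begin{remark}\label{rem:lower}
It is well known that $U_k\leq R_k$. Indeed, $1/(1+\SINR_k^{\mathsf{uatf}})$ is the least mean-square error over deterministic scalings of $\vec v_k$, while $\E[1/(1+\SINR_k^{\mathsf{inst}})]$ is the least mean-square error over scalings that depend on the estimates. The claim follows from Jensen's inequality.
\end{remark}

\subsection{Information constraints}
User $k$ is served by a fixed nonempty set $\set L_k$ of APs, which includes at least one AP with $c_{l,k}>0$. We call $\vec v_k$ \emph{local} if $\vec v_{l,k}=\vec0$ for $l\notin\set L_k$ and, for $l\in\set L_k$, $\vec v_{l,k}$ is a measurable function of $(\vec g_{l,1},\ldots,\vec g_{l,\tau})$. These functions are otherwise arbitrary, and they may depend on $\vec p$ and on all channel statistics. We define
\begin{align*}
R_k^\star(\vec p,\vec N)&:=\sup_{\vec v_k\text{ local}}R_k(\vec v_k,\vec p),\\
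U_k^\star(\vec p,\vec N)&:=\sup_{\vec v_k\text{ local},\ \E[\|\vec v_k\|^2]<\infty}U_k(\vec v_k,\vec p).
\end{align*}
The second supremum is attained by the team MMSE beamformer \cite{miretti2022,miretti2023}.

\subsection{Long-term joint power control and beamforming design}
Given $\gamma_1,\ldots,\gamma_K>0$ and a power budget $P>0$, we study the problems
\begin{equation}\label{eq:qos}
\underset{\vec p,\ \vec v_1,\ldots,\vec v_K\text{ local}}{\text{minimize}}\ \|\vec p\|_1\quad\text{s.t.}\quad(\forall k)\ 2^{R_k(\vec v_k,\vec p)}-1\geq\gamma_k
\end{equation}
and
\begin{equation}\label{eq:maxmin}
\underset{\vec p,\ \vec v_1,\ldots,\vec v_K\text{ local}}{\text{maximize}}\ \min_k\frac{2^{R_k(\vec v_k,\vec p)}-1}{\gamma_k}\quad\text{s.t.}\quad\|\vec p\|_\infty\leq P.
\end{equation}
Algorithms~1 and~2 of \cite{miretti2023} solve the versions of \eqref{eq:qos} and \eqref{eq:maxmin} in which $U_k$ replaces $R_k$. Because $\vec v_k$ affects only user $k$, it suffices to compare $R_k^\star$ with $U_k^\star$ at each fixed $\vec p$.

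\section{Problem solution}\label{sec:solution}
\begin{theorem}\label{th:main}
Let $Q:=|\set L_k|$. For all $\vec p$ and $\vec N$, we have $U_k^\star(\vec p,\vec N)\leq R_k^\star(\vec p,\vec N)$, and each of the following holds:
\begin{enumerate}[(i)]
\item $R_k^\star(\vec p,\vec N)\leq U_k^\star(\vec p,\vec N+\lfloor\log_2Q\rfloor+2)$. More generally, it suffices to add $r_l+1$ antennas to each AP $l\in\set L_k$, for any positive integers $r_l$ with $\sum_{l\in\set L_k}2^{-r_l}<1$.
\item $R_k^\star(\vec p,\vec N)\leq U_k^\star(\vec p,\vec N+2)+7.1$.
\item $R_k^\star(\vec p,\vec N)\leq U_k^\star(\vec p,\vec N+s+2)+41/\sqrt s$ for every integer $s\geq1$.
\end{enumerate}
\end{theorem}

For example, three extra antennas give zero gap for clusters of up to three APs, and four do so for clusters of up to seven. Alternatively, the $l$th AP in any ordering of the cluster can be given $2\lfloor\log_2l\rfloor+2$ extra antennas, whatever the cluster size.

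The lower bound is Remark~\ref{rem:lower}. Sections~\ref{ssec:model} to~\ref{ssec:large} prove the upper bounds. Throughout, we fix $k$ and $\vec p$, relabel $\set L_k$ as $\{1,\ldots,Q\}$, and write $\SINR$ for $\SINR_k^{\mathsf{inst}}$.

\subsection{Normalized model and achievable UatF rates}\label{ssec:model}
Let $\set C:=\{j\neq k\mid t_j=t_k\}$ and $\set J:=\{j\mid t_j\neq t_k\}$. Put $a_{l,j}:=\sqrt{p_j}\,c_{l,j}/\sigma_l$ and $\vec a_j:=(a_{1,j},\ldots,a_{Q,j})$. Let $\vec g_l:=\vec g_{l,t_k}$, and let $\vec G_l$ have the columns $\vec g_{l,t}$, $t\neq t_k$. Let $\vec A_l$ be the matrix, indexed by $j\in\set J$ and $t\neq t_k$, whose entries are $a_{l,j}$ if $t_j=t$ and zero otherwise. Then $\vec A_l^\tr\vec A_l$ is diagonal, with entries $b_{l,t}:=\sum_{j:\,t_j=t}a_{l,j}^2$.

For a local beamformer, define
\begin{gather*}
\vec x_l:=\sigma_l\vec v_{l,k},\qquad y_l:=\vec g_l^\herm\vec x_l,\qquad\vec q_l:=\vec A_l\vec G_l^\herm\vec x_l,\\
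\vec z_l:=(\vec q_l,\vec0,\ldots,\vec0,\vec x_l,\vec0,\ldots,\vec0).
\end{gather*}
The first block of $\vec z_l$, the \emph{interference block}, is shared by all APs. It is followed by $Q$ private blocks, and $\vec x_l$ occupies the $l$th of them. With $\vec q:=\sum_l\vec q_l$ and $\vec z:=\sum_l\vec z_l$, we have $\|\vec z\|^2=\|\vec q\|^2+\sum_l\|\vec x_l\|^2$ and
\begin{equation*}
\SINR=\frac{|\sum_la_{l,k}y_l|^2}{\sum_{j\in\set C}|\sum_la_{l,j}y_l|^2+\|\vec z\|^2}.
\end{equation*}
Taking expectations over the estimation errors shows that
\begin{equation}\label{eq:uatfnorm}
\SINR_k^{\mathsf{uatf}}=\frac{|\sum_la_{l,k}\E[y_l]|^2}{\Var(\sum_la_{l,k}y_l)+\E\big[\sum_{j\in\set C}|\sum_la_{l,j}y_l|^2+\|\vec z\|^2\big]}.
\end{equation}

Pilot contamination is handled by a deterministic vector $\bm\mu\in\mathbb R^{\set C}$. Put $\alpha_l:=a_{l,k}-\sum_{j\in\set C}\mu_ja_{l,j}$ and $y:=\sum_l\alpha_ly_l$. Since $\sum_la_{l,k}y_l=\sum_{j\in\set C}\mu_j\sum_la_{l,j}y_l+y$, the Cauchy--Schwarz inequality gives
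\begin{equation}\label{eq:mu}
\SINR\leq\|\bm\mu\|^2+|y|^2/\|\vec z\|^2.
\end{equation}
For $\vec m\in\mathbb R_{++}^Q$, define
\begin{align}
F(\vec m)&:=\min_{\bm\mu}\Big\{\|\bm\mu\|^2+\sum_l\alpha_l^2m_l\Big\}\label{eq:Fmin}\\
&=\max_{\bm\omega\neq\vec0}\frac{(\vec a_k^\tr\bm\omega)^2}{\sum_{j\in\set C}(\vec a_j^\tr\bm\omega)^2+\sum_l\omega_l^2/m_l}.\label{eq:Fmax}
\end{align}
Both expressions equal $\vec a_k^\tr(\mathrm{diag}(\vec m)^{-1}+\sum_{j\in\set C}\vec a_j\vec a_j^\tr)^{-1}\vec a_k$, the usual large-scale fading decoding formula \cite{demir2021}. By \eqref{eq:Fmin}, $F$ is nondecreasing, and $F(\theta\vec m)\leq\theta F(\vec m)$ for $\theta\geq1$.

Finally, when AP $l$ has $n$ antennas, define
\begin{equation*}
S_{l,n}:=\vec g_l^\herm(\vec I+\vec G_l\vec A_l^\tr\vec A_l\vec G_l^\herm)^{-1}\vec g_l,\qquad m_{l,n}:=\E[S_{l,n}].
\end{equation*}
Thus $S_{l,n}$ is the largest value of $|y_l|^2/\|\vec z_l\|^2$ over $\vec x_l$. We write $\vec m(\vec N):=(m_{1,N_1},\ldots,m_{Q,N_Q})$.

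\begin{proposition}\label{prop:ach}
$U_k^\star(\vec p,\vec N+1)\geq\log_2\big(1+F(\vec m(\vec N))\big)$.
\end{proposition}
\begin{proof}
With $n=N_l+1$ antennas at AP $l$ and a deterministic $\omega_l\in\mathbb R$, choose
\begin{equation*}
\vec x_l=\omega_l(\vec I+\vec G_l\vec A_l^\tr\vec A_l\vec G_l^\herm)^{-1}\vec g_l/S_{l,n}.
\end{equation*}
Then $y_l=\omega_l$ and $\|\vec z_l\|^2=\omega_l^2/S_{l,n}$. Lemma~\ref{lem:mean}(i) in the appendix gives $\E[\|\vec z_l\|^2]\leq\omega_l^2/m_{l,N_l}$. The vectors $\vec z_l$ are independent, and they have zero mean because they are odd in $\vec g_l$. Hence $\E[\|\vec z\|^2]\leq\sum_l\omega_l^2/m_{l,N_l}$. Insert this in \eqref{eq:uatfnorm} and maximize over $\bm\omega$ using \eqref{eq:Fmax}.
\end{proof}

\subsection{Dual vectors}
We now fix an arbitrary local beamformer for the array sizes $\vec N$. Given a subspace $V\subseteq\mathbb C^{\set J}$, let $\vec P$ be the orthogonal projection onto $V^\perp$, and define
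\begin{align*}
\vec u_l&:=(\vec I+\vec G_l\vec A_l^\tr\vec P\vec A_l\vec G_l^\herm)^{-1}\vec g_l,\\
\vec w_l(V)&:=(\vec P\vec A_l\vec G_l^\herm\vec u_l,\vec0,\ldots,\vec0,\vec u_l,\vec0,\ldots,\vec0),\\
S_l(V)&:=\|\vec w_l(V)\|^2=\vec g_l^\herm\vec u_l,
\end{align*}
with the same block structure as $\vec z_l$. For fixed $V$, the vector $\vec w_l(V)$ is linear in $\vec g_l$, and $S_l(V)\leq\|\vec g_l\|^2$.

\begin{proposition}\label{prop:dual}
Each of the following holds:
\begin{enumerate}[(i)]
\item $\vec w_l(V)^\herm\vec z_l=y_l$ and $|y_l|^2\leq S_l(V)(\|\vec x_l\|^2+\|\vec P\vec q_l\|^2)$.
\item If $\vec q-\vec q_l\in V$, then $\vec w_l(V)^\herm\vec z=y_l$.
\item If $V$ is random, independent of $(\vec g_l,\vec G_l)$, and of dimension at most $r$, then $\E[S_l(V)]\leq m_{l,N_l+r}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\vec w_l(V)^\herm\vec z_l=\vec u_l^\herm(\vec I+\vec G_l\vec A_l^\tr\vec P\vec A_l\vec G_l^\herm)\vec x_l=y_l$. The interference block of $\vec w_l(V)$ lies in $V^\perp$, so the identity remains true with $\vec P\vec q_l$ in place of $\vec q_l$. The bound follows from the Cauchy--Schwarz inequality.

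(ii) The vector $\vec z-\vec z_l$ has its interference block in $V$, and its $l$th private block is zero. It is therefore orthogonal to $\vec w_l(V)$.

(iii) Condition on $V$. By unitary invariance of $\vec G_l$, the mean of $S_l(V)$ depends only on the eigenvalues of $\vec A_l^\tr\vec P\vec A_l$, and it is nonincreasing in each of them. Sort the $b_{l,t}$ as $b_1\geq b_2\geq\cdots$, padded with zeros. The matrix $\vec A_l^\tr\vec P\vec A_l$ is positive semidefinite and differs from $\vec A_l^\tr\vec A_l$ by a matrix of rank at most $r$. By Weyl's inequality, its $i$th largest eigenvalue is at least $b_{i+r}$. Hence $\E[S_l(V)]\leq\E[S']$, where $S'$ is the largest SINR attainable with $N_l$ antennas against interferers of strengths $b_{r+1},b_{r+2},\ldots$.

With $N_l+r$ antennas, restrict $\vec x_l$ to an $N_l$-dimensional subspace that is determined by, and orthogonal to, the $r$ columns of $\vec G_l$ with the largest strengths (all columns, if there are fewer than $r$). This subspace is independent of $\vec g_l$ and of the other columns, so the restricted maximum has the law of $S'$. Thus $\E[S']\leq m_{l,N_l+r}$.
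\end{proof}

\subsection{An exact converse via prefix codes}
If $\vec q-\vec q_l\in V_l$ for every $l$, then $|y|/\|\vec z\|\leq\|\sum_l\alpha_l\vec w_l(V_l)\|$. The difficulty is that $V_l$ depends on the other APs, so the terms of this sum are correlated. We remove the correlation by enlarging $V_l$ slightly.

Regard $\vec q_l$ as a function of $(\vec g_l,\vec G_l)$, and split it into its even and odd parts in $\vec g_l$:
\begin{equation}\label{eq:evenodd}
\vec q_l=\vec e_l+\vec o_l,\qquad\vec o_l:=\tfrac12\big(\vec q_l(\vec g_l,\vec G_l)-\vec q_l(-\vec g_l,\vec G_l)\big).
\end{equation}

\begin{proposition}\label{prop:tree}
Let $\vec r=(r_1,\ldots,r_Q)$ be positive integers with $\sum_l2^{-r_l}<1$. Then every local beamformer satisfies
\begin{equation*}
\E[\SINR]\leq F(\vec m(\vec N+\vec r)).
\end{equation*}
\end{proposition}
\begin{proof}
By Kraft's inequality, there is a prefix-free binary code with words indexed by $0,1,\ldots,Q$ in which word $l\geq1$ has length $r_l$. The auxiliary word $0$ may be as long as needed. For $l\neq n$, let $\delta(l,n)$ be the first position at which words $l$ and $n$ differ. For $l\geq1$ and $1\leq i\leq r_l$, define
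\begin{align*}
\set M_{l,i}&:=\big\{n\in\{0,\ldots,Q\}\setminus\{l\}\mid\delta(l,n)=i\big\},\\
\bm\xi_{l,i}&:=\sum_{n\in\set M_{l,i}\setminus\{0\}}\vec o_n+1_{\{0\in\set M_{l,i}\}}\sum_{n\geq1,\,n\neq l}\vec e_n.
\end{align*}
Let $V_l:=\mathrm{span}\{\bm\xi_{l,1},\ldots,\bm\xi_{l,r_l}\}$ and $\vec w_l:=\vec w_l(V_l)$. The subspace $V_l$ is a function of the CSI of the other APs only. The sets $\set M_{l,i}$ partition $\{0,\ldots,Q\}\setminus\{l\}$, so $\vec q-\vec q_l=\sum_i\bm\xi_{l,i}\in V_l$. Proposition~\ref{prop:dual}(ii) and \eqref{eq:mu} give
\begin{equation}\label{eq:pointwise}
\SINR\leq\|\bm\mu\|^2+\Big\|\sum_l\alpha_l\vec w_l\Big\|^2.
\end{equation}

We claim that $\E[\vec w_l^\herm\vec w_n]=0$ for distinct $l,n\geq1$. Let $i:=\delta(l,n)$. Words $l$ and $n$ have different prefixes of length $i$, so at least one of these is not a prefix of word $0$. By symmetry, assume that this holds for the prefix of word $n$. Let $\set T$ be the set of indices whose words begin with that prefix. Then $n\in\set T$, $l\notin\set T$, and $0\notin\set T$.

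Consider the map that replaces $\vec g_j$ by $-\vec g_j$ for all $j\in\set T$. It preserves the joint law of the CSI. It fixes every $\vec e_j$, negates $\vec o_j$ for $j\in\set T$, and fixes the other $\vec o_j$. Moreover:
\begin{itemize}
\item $\set M_{l,i}=\set T$, and $\set M_{l,i'}$ is disjoint from $\set T$ for $i'\neq i$;
\item $\set M_{n,i'}\subseteq\set T$ for $i'>i$, and $\set M_{n,i'}$ is disjoint from $\set T$ for $i'\leq i$.
\end{itemize}
Since $0\notin\set T$, each spanning vector of $V_l$ and of $V_n$ is either fixed or negated. Both subspaces are therefore unchanged. It follows that the map fixes $\vec w_l$ and negates $\vec w_n$. The product $\vec w_l^\herm\vec w_n$ is integrable, so its mean is zero, as claimed.

Taking expectations in \eqref{eq:pointwise} and using Proposition~\ref{prop:dual}(iii), we obtain $\E[\SINR]\leq\|\bm\mu\|^2+\sum_l\alpha_l^2m_{l,N_l+r_l}$. Minimizing over $\bm\mu$ completes the proof.
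\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Jensen's inequality and Propositions~\ref{prop:tree} and~\ref{prop:ach} yield
\begin{equation}\label{eq:certificate}
R_k^\star(\vec p,\vec N)\leq\log_2\big(1+F(\vec m(\vec N+\vec r))\big)\leq U_k^\star(\vec p,\vec N+\vec r+1).
\end{equation}
The choice $r_l=\lfloor\log_2Q\rfloor+1$ is admissible because $Q<2^{r_l}$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:tree} bounds the mean SINR, which is stronger than bounding the rate. Its orthogonality argument uses only independence across APs and invariance of the law under $\vec g_l\mapsto-\vec g_l$. For spatially correlated Rayleigh fading without pilot reuse, the same argument applies after whitening the noise and estimation errors, with $\sup_{\dim V\leq r_l}\E[S_l(V)]$ in place of $m_{l,N_l+r_l}$. Spatially white fading is what lets us convert dimensions into antennas.
\end{remark}

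\subsection{Converses that do not depend on the cluster size}\label{ssec:large}
Fix an integer $s\geq0$. Let $B:=1+F(\vec m(\vec N+s+1))$, and let $\bm\mu$ attain the corresponding minimum in \eqref{eq:Fmin}. Proposition~\ref{prop:ach} gives
\begin{equation}\label{eq:B}
\log_2B\leq U_k^\star(\vec p,\vec N+s+2).
\end{equation}

\begin{proposition}\label{prop:event}
For every local beamformer and every event $\set E$ of probability $\eta>0$,
\begin{equation*}
\E\Big[1_{\set E}\ln\frac{1+\SINR}{B}\Big]\leq\eta\Big(2+\ln\frac{18}{\eta^3}\Big).
\end{equation*}
\end{proposition}
\begin{proof}
Let $\vec q_1',\ldots,\vec q_Q'$ be computed from an independent copy of all CSI. Put
\begin{equation*}
T_l:=S_l(\mathrm{span}\{\vec q-\vec q_l\})+S_l(\mathrm{span}\{\vec q_l'\}).
\end{equation*}
Proposition~\ref{prop:dual}(iii) gives $\E[T_l]\leq2m_{l,N_l+1}$. For these two subspaces, $\|\vec P\vec q_l\|$ is at most $\|\vec q\|$ and $\|\vec q_l-\vec q_l'\|$, respectively. Hence Proposition~\ref{prop:dual}(i) gives
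\begin{equation*}
|y_l|^2\leq T_l\big(\|\vec x_l\|^2+\min\{\|\vec q\|^2,\|\vec q_l-\vec q_l'\|^2\}\big).
\end{equation*}
For $t>0$, let $\psi(t):=\sum_l\min\{1,\|\vec q_l-\vec q_l'\|^2/t^2\}$. Let $W:=\max\{1,\psi(\|\vec q\|)\}$, with $W:=1$ if $\vec q=\vec0$. The Cauchy--Schwarz inequality gives $|y|^2\leq W\|\vec z\|^2\sum_l\alpha_l^2T_l$. By \eqref{eq:mu},
\begin{equation*}
1+\SINR\leq WD,\qquad D:=1+\|\bm\mu\|^2+\sum_l\alpha_l^2T_l.
\end{equation*}
Since $m_{l,n}$ is nondecreasing in $n$, we have $\E[D]\leq2B$.

Next we bound the tail of $W$. Draw independent fair signs $\varepsilon_l$, and exchange the two copies of the CSI of AP $l$ whenever $\varepsilon_l=-1$. This preserves the joint law and leaves $\psi$ unchanged. It turns $\vec q$ into $\vec c+\sum_l\varepsilon_l\bm\delta_l$, where $\vec c:=\sum_l(\vec q_l+\vec q_l')/2$ and $\bm\delta_l:=(\vec q_l-\vec q_l')/2$.

Condition on everything except the signs, and let $x\geq1$. The function $\psi$ is continuous, nonincreasing, and vanishes at infinity. So the event $\{W>x\}$ is either empty or contained in $\{\|\vec c+\sum_l\varepsilon_l\bm\delta_l\|\leq t\}$ for some $t>0$ with $\psi(t)=x$. Lemma~\ref{lem:ball} in the appendix gives $\Prob(W>x)\leq3/\sqrt x$. Consequently,
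\begin{equation*}
\E[1_{\set E}\ln W]\leq\int_1^\infty\min\Big\{\eta,\frac3{\sqrt x}\Big\}\frac{dx}x=\eta\Big(2+\ln\frac9{\eta^2}\Big).
\end{equation*}
Jensen's inequality, applied conditionally on $\set E$, gives $\E[1_{\set E}\ln(D/B)]\leq\eta\ln(2/\eta)$. Adding the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Take $s=0$ and $\eta=1$ in Proposition~\ref{prop:event}. Then use \eqref{eq:B} and $(2+\ln18)/\ln2<7.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Let $s\geq1$. Form $\vec e_l$ and $\vec o_l$ as in \eqref{eq:evenodd}, and put $\bm\Sigma:=\sum_l\vec o_l\vec o_l^\herm$. Denote its eigenvalues by $\lambda_1\geq\lambda_2\geq\cdots$, padded with zeros, and let $\lambda:=\lambda_{s+1}$.

Let $V_l$ be spanned by $\sum_{n\neq l}\vec e_n$ and by $s$ leading eigenvectors of $\bm\Sigma-\vec o_l\vec o_l^\herm$, selected as a measurable function of that matrix. If $|\set J|\leq s$, take $V_l=\mathbb C^{\set J}$. Then $V_l$ is independent of the CSI of AP $l$ and has dimension at most $s+1$. Write $\vec w_l:=\vec w_l(V_l)$, let $\vec d_l$ be its interference block, and put $T:=\sum_l\alpha_l^2\|\vec w_l\|^2$. Proposition~\ref{prop:dual}(iii) gives $1+\|\bm\mu\|^2+\E[T]\leq B$.

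Now evaluate the beamformer at the CSI $(\varepsilon_l\vec g_l,\vec G_l)$, where the $\varepsilon_l$ are independent fair signs. This does not change the law of the SINR. From here on, $y$, $\vec q$, and $\vec z$ refer to the signed CSI, and $\E_\varepsilon$ averages over the signs only. We have $\vec q=\sum_l(\vec e_l+\varepsilon_l\vec o_l)$, and the dual vector of AP $l$ is $\varepsilon_l\vec w_l$. Since $\vec d_l\perp\sum_{n\neq l}\vec e_n$, Proposition~\ref{prop:dual}(i) gives $y=\vec w^\herm\vec z-X$, where
\begin{equation*}
\vec w:=\sum_l\alpha_l\varepsilon_l\vec w_l,\qquad X:=\sum_{l\neq n}\alpha_l\varepsilon_l\varepsilon_n\,\vec d_l^\herm\vec o_n.
\end{equation*}
Here $\E_\varepsilon[\|\vec w\|^2]=T$, and
\begin{equation}\label{eq:X}
\E_\varepsilon[|X|^2]\leq2\sum_l\alpha_l^2\,\vec d_l^\herm(\bm\Sigma-\vec o_l\vec o_l^\herm)\vec d_l\leq2\lambda T.
\end{equation}
The last step holds because $\vec d_l$ is orthogonal to $s$ leading eigenvectors of $\bm\Sigma-\vec o_l\vec o_l^\herm\preceq\bm\Sigma$.

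Let $\set E:=\{\|\vec q\|^2<s\lambda/2\}$ and $\eta:=\Prob(\set E)$. We show that $\eta\leq16/s$. Condition on the unsigned CSI. If $\lambda=0$, the event is empty. Otherwise, let the $i$th row of $\vec M\in\mathbb C^{s\times\set J}$ be the conjugate transpose of the $i$th unit eigenvector of $\bm\Sigma$, divided by $\sqrt{\lambda_i}$. Then $\|\vec q\|^2\geq\lambda\|\vec M\vec q\|^2$. Moreover, $\vec M\vec q=\vec c+\sum_l\varepsilon_l\vec f_l$, where $\vec c:=\vec M\sum_l\vec e_l$, $\vec f_l:=\vec M\vec o_l$, and $\sum_l\vec f_l\vec f_l^\herm=\vec I_s$. Thus $\|\vec M\vec q\|^2$ has mean $\|\vec c\|^2+s$ and variance
\begin{equation*}
4\sum_l(\mathrm{Re}\,\vec c^\herm\vec f_l)^2+4\sum_{l<n}(\mathrm{Re}\,\vec f_l^\herm\vec f_n)^2\leq4\|\vec c\|^2+2s.
\end{equation*}
By Chebyshev's inequality, it falls below half of its mean with probability at most $16/s$. Hence $\eta\leq16/s$.

By \eqref{eq:X}, $\E_\varepsilon[1_{\set E^c}|X|^2/\|\vec z\|^2]\leq4T/s$; note that $X=0$ if $\lambda=0$. Minkowski's inequality and \eqref{eq:mu} then give
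\begin{equation*}
\E[1_{\set E^c}(1+\SINR)]\leq\theta B,\qquad\theta:=(1+2/\sqrt s)^2.
\end{equation*}
Using $\ln x\leq x/\theta-1+\ln\theta$ on $\set E^c$ and Proposition~\ref{prop:event} on $\set E$, we obtain
\begin{equation*}
\E\Big[\ln\frac{1+\SINR}B\Big]\leq\frac4{\sqrt s}+\eta\Big(3+\ln\frac{18}{\eta^3}\Big),
\end{equation*}
where the last term is zero if $\eta=0$. That term is at most $6\eta(1+\ln\eta^{-1/2})\leq6\sqrt\eta\leq24/\sqrt s$. The claim follows from \eqref{eq:B} and $28/\ln2<41$.
\end{proof}

\subsection{Consequences for joint power control and beamforming}
Theorem~\ref{th:main} holds for every power vector, so it passes directly to the joint problems. Let $d:=\lfloor\log_2\max_k|\set L_k|\rfloor+2$.

\begin{corollary}\label{cor:joint}
Consider the UatF-optimal designs computed by Algorithms~1 and~2 of \cite{miretti2023} for the array sizes $\vec N+d$.
\begin{enumerate}[(i)]
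\item If \eqref{eq:qos} is feasible with array sizes $\vec N$, then the design of Algorithm~1 exists and meets the ergodic rate constraints. Its sum power is at most the optimal value of \eqref{eq:qos} with array sizes $\vec N$.
\item The design of Algorithm~2 achieves an objective in \eqref{eq:maxmin} at least as large as the optimal value of \eqref{eq:maxmin} with array sizes $\vec N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take any powers $\vec p$ and local beamformers for the sizes $\vec N$. By Theorem~\ref{th:main}(i), the team MMSE beamformers for $\vec p$ and $\vec N+d$ have UatF rates at least as large as the ergodic rates of that design, for all users at once. The algorithms are optimal among all designs under the UatF rates. By Remark~\ref{rem:lower}, the ergodic rates of their outputs are no smaller than their UatF rates.
\end{proof}

The same comparison applies to every objective that is nondecreasing in the rates, such as the weighted sum-rate, and it is preserved by time sharing.

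\section{Analytical case study}\label{sec:case}
In this section all APs have the same number $N$ of antennas.

\subsection{Two extra antennas are necessary}
Consider $K=N+1$ users and $Q=2$ serving APs, with $\tau=K$ distinct pilots, $c_{l,j}=\beta_{l,j}=1$, and $p_j=P$ for all $l$ and $j$. Each AP is one antenna short of being able to null all interferers. The scheme below is a form of interference neutralization, an idea known from relay networks \cite{mohajer2011}.

\begin{theorem}\label{th:necessity}
In this network, for every $N\geq1$ and $P>0$,
\begin{align*}
R_k^\star(\vec p,N)&\geq\log_2P-0.84,\\
U_k^\star(\vec p,N)&\leq\log_2(1+2N),\\
U_k^\star(\vec p,N+1)&\leq\log_2P-\log_2\ln(1+P)+\log_2(2eK).
\end{align*}
In particular, Theorem~\ref{th:main}(ii) fails, for every constant, if two extra antennas are replaced by one.
\end{theorem}
\begin{proof}
Here $\set C=\emptyset$, $a_{l,k}=\sqrt P$, and $\vec A_l=\sqrt P\,\vec I_N$. With $N$ antennas, $\vec G_l$ is square and almost surely invertible. Fix a deterministic $\vec f\neq\vec0$, and choose $\vec x_l=(-1)^l(\vec G_l^\herm)^{-1}\vec f$. Then $\vec q_1+\vec q_2=\vec0$. Given $(\vec G_1,\vec G_2)$, we have $y_1+y_2\sim\CN(0,\|\vec z\|^2)$. Thus $\SINR=P\chi$, where $\chi$ is a unit exponential variable, and $\E[\log_2\chi]>-0.84$. This proves the first bound.

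Now let each AP have $n$ antennas. Put $\varphi_l:=1/(1+PS_{l,n})$ and $\varphi:=\E[\varphi_l]$, and define
\begin{equation*}
\bm\eta_l:=\Big(1-\frac{\varphi_l}\varphi,\ \frac{\sqrt P\varphi_l}\varphi\,\vec w_l(\{\vec0\})\Big),\qquad\bm\zeta_l:=(\sqrt P\,y_l,\ \vec z_l).
\end{equation*}
Direct calculation gives $\bm\eta_l^\herm\bm\zeta_l=\sqrt P\,y_l$, $\E[\bm\eta_l]=\vec0$, and $\E[\|\bm\eta_l\|^2]=1/\varphi-1$. Take a beamformer for which the denominator of \eqref{eq:uatfnorm} is finite, and let $\bar y:=\sqrt P\,\E[y_1+y_2]$. Independence of the APs gives
\begin{equation*}
\bar y=\E\big[(\bm\eta_1+\bm\eta_2)^\herm(\bm\zeta_1+\bm\zeta_2-(\bar y,\vec0))\big].
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:uatfnorm}, $\SINR_k^{\mathsf{uatf}}\leq2(1/\varphi-1)$.

Let $\vec H$ be the $n\times K$ channel matrix of one AP. Then $\varphi_l$ is the $k$th diagonal entry of $(\vec I+P\vec H^\herm\vec H)^{-1}$, so symmetry gives $\varphi=K^{-1}\E[\mathrm{tr}(\vec I+P\vec H^\herm\vec H)^{-1}]$. If $n=N$, then $\vec H^\herm\vec H$ is singular. Hence $\varphi\geq1/K$, which proves the second bound.

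If $n=N+1$, the smallest eigenvalue of $\vec H^\herm\vec H$ is at most the squared distance from one column of $\vec H$ to the span of the others. This squared distance is a unit exponential variable. Therefore
\begin{equation*}
\varphi\geq\frac1K\int_0^1\frac{e^{-1}\,dx}{1+Px}=\frac{\ln(1+P)}{eKP},
\end{equation*}
and $1+\SINR_k^{\mathsf{uatf}}\leq2/\varphi$ proves the third bound.
\end{proof}

\begin{remark}
With $N$ antennas, the loss lies in the design as well as in the bound. Here the UatF-optimal beamformers are local MMSE filters with deterministic weights \cite{miretti2022,miretti2023}. Rotating the phase of $\vec g_l$ then rotates $\vec z_l$ and fixes $y_l$. By subharmonicity, the average of $\ln\|\vec z\|^2$ over these rotations is at least $\ln\max_l\|\vec z_l\|^2$. Also, $\|\vec z\|^2+P|y_1+y_2|^2\leq(4+2PS_{1,N}+2PS_{2,N})\max_l\|\vec z_l\|^2$. The ergodic rate of these beamformers is therefore at most $\E[\log_2(4+2\sum_l\vec g_l^\herm(\vec G_l\vec G_l^\herm)^{-1}\vec g_l)]$, which is finite and independent of $P$.
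\end{remark}

\subsection{Guarantees without extra antennas}
Let $N\geq2$ and $r:=d-1$. Proposition~\ref{prop:ach}, \eqref{eq:certificate}, and the scaling property of $F$ give
\begin{equation}\label{eq:ratio}
2^{R_k^\star(\vec p,N)}-1\leq\Big(\max_{l\in\set L_k}\frac{m_{l,N+r}}{m_{l,N-1}}\Big)\big(2^{U_k^\star(\vec p,N)}-1\big).
\end{equation}
Each $m_{l,n}$ is the integral of \eqref{eq:gsc} over $x>0$, so this certificate is easy to evaluate for a given network. Two regimes have closed forms.

\subsubsection{More antennas than pilots}
Let $N>\tau$. Lemma~\ref{lem:mean} gives $m_{l,N-1}\geq N-\tau$ and $m_{l,N+r}\leq m_{l,N-1}+d$. The factor in \eqref{eq:ratio} is then at most
\begin{equation*}
1+\frac d{N-\tau}
\end{equation*}
for all powers and path losses. Hence, Algorithm~2 of \cite{miretti2023} solves \eqref{eq:maxmin} to within this factor with the same array sizes.

\subsubsection{Many strong interferers}
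Let each serving AP see $J=\tau-1>N+r$ interfering pilots of a common strength $b$. As $b\to\infty$, $b\,m_{l,n}$ tends to the inverse Wishart mean $n/(J-n)$. The factor in \eqref{eq:ratio} tends to
\begin{equation*}
\frac{(N+r)(J-N+1)}{(N-1)(J-N-r)}.
\end{equation*}
For $N=16$, $J=64$, and clusters of seven APs, no local beamformer improves on the optimal UatF rate by more than $0.47$ bit/s/Hz in this limit.

\section{Conclusion and future directions}
With local CSI and uncorrelated Rayleigh fading, optimizing the UatF bound instead of the ergodic rate costs at most $\lfloor\log_2Q\rfloor+2$ antennas per AP. If a bounded rate gap is allowed, the cost is exactly two antennas. This gives the algorithms of \cite{miretti2023} a guarantee for the ergodic rate problem, and it shows that the UatF design can fail badly only when a few antennas change the performance drastically.

We have not determined whether the term $\log_2Q$ is needed for zero gap. Theorem~\ref{th:main}(iii) shows that it is not needed for any fixed positive gap, and we have not optimized the constants in parts (ii) and (iii). Fixed line-of-sight components and partially shared CSI break the symmetry and the independence that our proofs use, and they remain open.

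\appendix[Two probabilistic lemmas]
\subsection{Mean and harmonic mean of the MMSE SINR}
Let $b_1,\ldots,b_J\geq0$. Let $S_n:=\vec g^\herm(\vec I+\vec G\,\mathrm{diag}(\vec b)\vec G^\herm)^{-1}\vec g$, where $\vec g\in\mathbb C^n$ and $\vec G\in\mathbb C^{n\times J}$ have independent $\CN(0,1)$ entries, and put $m_n:=\E[S_n]$. Define
\begin{equation*}
\Phi(x):=e^x\prod_{t=1}^J(1+b_tx)=\sum_{i\geq0}\kappa_ix^i.
\end{equation*}
Gao, Smith, and Clark \cite{gao1998} proved that
\begin{equation}\label{eq:gsc}
\Prob(S_n>x)=\frac1{\Phi(x)}\sum_{i=0}^{n-1}\kappa_ix^i,\qquad x\geq0.
\end{equation}

\begin{lemma}\label{lem:mean}
For every $n\geq1$, each of the following holds:
\begin{enumerate}[(i)]
\item $\E[1/S_{n+1}]\leq1/m_n$.
\item $m_n\leq m_{n+1}\leq m_n+1$.
\item $m_n\geq n-J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may discard the indices with $b_t=0$. Take a unit-rate Poisson process on $\mathbb R_+$, and add $J$ independent points, the $t$th having distribution function $b_tx/(1+b_tx)$. The number of points in $[0,x]$ has generating function $u\mapsto\Phi(ux)/\Phi(x)$. By \eqref{eq:gsc}, $S_n$ has the law of the $n$th smallest point. For $n>J$, this point is no smaller than the $(n-J)$th Poisson point, which proves (iii).

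Set $b_0:=0$, $\pi_0(x):=1$, and $\pi_t(x):=b_t/(1+b_tx)$ for $t\geq1$. Let $\kappa_i^{(t)}$ be the Taylor coefficients of $\Phi(x)/(1+b_tx)$. Summing over the source of the $n$th point shows that $S_n$ has the density
\begin{equation*}
f_n(x)=\frac{x^{n-1}}{\Phi(x)}\sum_{t=0}^J\pi_t(x)\,\kappa_{n-1}^{(t)}.
\end{equation*}
The term $t=0$ gives $f_{n+1}(x)\geq\kappa_nx^n/\Phi(x)$. By \eqref{eq:gsc}, the right-hand side integrates to $m_{n+1}-m_n$, which proves (ii).

For (i), we show that $\rho(x):=f_{n+1}(x)/(xf_n(x))$ is nondecreasing. It is the mean of $\theta_t:=\kappa_n^{(t)}/\kappa_{n-1}^{(t)}$ under weights proportional to $\pi_t(x)\kappa_{n-1}^{(t)}$. Hence $\rho'(x)$ is the covariance, under these weights, of $\theta_t$ and $(\ln\pi_t)'(x)=-b_t/(1+b_tx)$. The latter decreases with $b_t$, so it suffices to show that $\theta_t$ is nonincreasing in $b_t$.

Take $t\neq t'$ with $b_{t'}\leq b_t$. Let $\nu_i$ be the Taylor coefficients of $\Phi(x)/((1+b_tx)(1+b_{t'}x))$, with $\nu_{-1}:=0$. Then $\kappa_i^{(t')}=\nu_i+b_t\nu_{i-1}$ and $\kappa_i^{(t)}=\nu_i+b_{t'}\nu_{i-1}$, so
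\begin{equation*}
\kappa_n^{(t')}\kappa_{n-1}^{(t)}-\kappa_n^{(t)}\kappa_{n-1}^{(t')}=(b_t-b_{t'})(\nu_{n-1}^2-\nu_n\nu_{n-2}).
\end{equation*}
This is nonnegative, because $(\nu_i)$ is a convolution of the log-concave sequences $(1/i!)$ and $(1,b)$ and is therefore log-concave. Thus $\theta_{t'}\geq\theta_t$, and $\rho$ is nondecreasing. Chebyshev's association inequality now gives
\begin{equation*}
1=\E[S_n\rho(S_n)]\geq m_n\,\E[\rho(S_n)]=m_n\,\E[1/S_{n+1}].\qedhere
\end{equation*}
\end{proof}

\subsection{A small-ball inequality}
The next lemma is a vector form of the Kolmogorov--Rogozin inequality \cite{esseen1968}. To obtain an explicit constant, we prove it by the standard use of Bessel's inequality on the discrete cube (see, e.g., \cite{odonnell2014}).

\begin{lemma}\label{lem:ball}
Let $\vec c,\bm\delta_1,\ldots,\bm\delta_Q$ be deterministic complex vectors, let $\varepsilon_1,\ldots,\varepsilon_Q$ be independent fair signs, and let $t>0$. Put $\vec q:=\vec c+\sum_l\varepsilon_l\bm\delta_l$ and $\pi:=\Prob(\|\vec q\|\leq t)$. Then
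\begin{equation*}
\pi^2\sum_l\min\{1,4\|\bm\delta_l\|^2/t^2\}\leq9.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\varrho:=3t/2$, and let $f$ be the projection onto the centered ball of radius $\varrho$, divided by $\varrho$. Since $\|f\|\leq1$, Bessel's inequality gives $\sum_l\|\E[\varepsilon_lf(\vec q)]\|^2\leq1$.

Fix $l$ with $\bm\delta_l\neq\vec0$, and put $\vec u:=\bm\delta_l/\|\bm\delta_l\|$ and $\vec y:=\vec q-\varepsilon_l\bm\delta_l$. Projections onto convex sets are monotone, so $x\mapsto\mathrm{Re}\,\vec u^\herm f(\vec y+x\vec u)$ is nondecreasing. Its slope is $1/\varrho$ while $\|\vec y+x\vec u\|<\varrho$.

Let $\nu\in\{0,1,2\}$ count how many of the points $\vec y\pm\bm\delta_l$ have norm at most $t$, so that $\E[\nu]=2\pi$. If $\nu=2$, the segment between the two points lies in the ball of radius $\varrho$. If $\nu=1$, a part of length at least $\min\{2\|\bm\delta_l\|,t/2\}$ does. In all cases,
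\begin{equation*}
\mathrm{Re}\,\vec u^\herm\big(f(\vec y+\bm\delta_l)-f(\vec y-\bm\delta_l)\big)\geq\frac\nu\varrho\min\{\|\bm\delta_l\|,t/2\}.
\end{equation*}
The left-hand side has mean $2\,\mathrm{Re}\,\vec u^\herm\E[\varepsilon_lf(\vec q)]$. Therefore $\|\E[\varepsilon_lf(\vec q)]\|\geq\frac\pi3\min\{1,2\|\bm\delta_l\|/t\}$. Squaring and summing over $l$ completes the proof.
\end{proof}

\end{document}
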